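\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Nonlinear transport equations with local data]{Inverse problems for time-dependent nonlinear transport equations with local data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
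We consider the transport equation with scattering and power-type absorption on a compact Riemannian manifold of dimension $n\ge2$. The manifold is unknown, and so are the three coefficients, which depend on time, position and direction. The scattering kernel and the nonlinear coefficient are assumed positive. We prove that small inputs on an arbitrary open piece of the boundary, together with the angularly averaged outgoing flux on the same piece, determine the manifold and all coefficients up to the natural gauge. The determination holds in the whole region allowed by finite speed of propagation, including points that cannot be seen from the piece. No convexity, non-trapping or ray transform hypothesis is made. The same conclusion holds for isotropic sources and density measurements in an arbitrary interior open set. The proof uses the nonlinearity to carry sources and detectors into the unknown medium.
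\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the determination of a nonlinear scattering medium from measurements on a small set. Let $M$ be the interior of a compact connected Riemannian manifold $(\overline M,g)$ of dimension $n\ge2$ with smooth boundary. We write $SM$ for the unit sphere bundle, $S_xM$ for its fibers, $X$ for the geodesic vector field, and
$$SM^2:=\{(x,v,v'):x\in M,\ v,v'\in S_xM\}.$$
The sets $\p_+SM$ and $\p_-SM$ consist of the unit vectors on $\p M$ that point strictly outward and strictly inward. For $T>0$, a subscript $T$ indicates the product with $(0,T)$.

Fix an integer $m\ge2$ and consider
\begin{equation}\label{eq:main}
\left\{\begin{array}{rcll}
\p_tf+Xf+\sigma f+qf^m&=&Kf+F&\hbox{in }SM_T,\\
f&=&0&\hbox{on }\{0\}\times SM,\\
f&=&h_-&\hbox{on }\p_-SM_T,
\end{array}\right.
\end{equation}
where
$$Kf(t,x,v):=\int_{S_xM}\mu(t,x,v,v')f(t,x,v')\,dv'.$$
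We call $(M,g,\sigma,\mu,q)$ a \emph{medium} if the coefficients are real and
\begin{equation}\label{eq:medium}
\sigma,q\in C^\infty([0,T]\times S\overline M),\qquad \mu\in C^\infty([0,T]\times S\overline M^2),\qquad \mu>0,\quad q>0.
\end{equation}
For small bounded data, \eqref{eq:main} has a unique bounded solution; see Proposition~\ref{prop:forward}.

We study two kinds of local measurement. Let $\Gamma\subset\p M$ be nonempty and open, let $\nu$ be the inward unit normal, and let $\Gamma_\pm^T$ be the part of $\p_\pm SM_T$ over $\Gamma$. For $F=0$ and small $h_-\in L^\infty(\Gamma_-^T)$, extended by zero, we record the outgoing flux
$$
\mathcal A_\Gamma(h_-)(t,x):=\int_{\la v,\nu\ra<0}f(t,x,v)\,|\la v,\nu\ra|\,dv,\qquad (t,x)\in(0,T)\times\Gamma.
$$
Alternatively, let $U\subset M$ be nonempty and open; in this case $\p M$ may be empty. For $h_-=0$ and a small isotropic source $F\in C_0^\infty((0,T)\times U)$, we record the density
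$$
\mathcal A_U(F)(t,x):=\int_{S_xM}f(t,x,v)\,dv,\qquad (t,x)\in(0,T)\times U.
$$

There are two obstructions to uniqueness. First, particles travel at unit speed. Hence, for $Q=\Gamma$ or $Q=U$, the operator $\mathcal A_Q$ involves the medium only in the sets
$$
M(Q):=\{x\in M:\dist(x,Q)<T/2\},\qquad \mathbb D(Q):=\{(t,x)\in M_T:\dist(x,Q)<t<T-\dist(x,Q)\}.
$$
Here $\dist$ is the infimum of the lengths of curves in $\overline M$. Second, let $\kappa(t,x,v)$ be smooth, positive and equal to $1$ over $Q$. Then the substitution $f\mapsto\kappa f$ preserves $\mathcal A_Q$ and replaces $(\sigma_1,\mu_1,q_1)$ by
\begin{equation}\label{eq:gauge}
\sigma_2=\sigma_1-(\p_t+X)\log\kappa,\qquad
\mu_2(t,x,v,v')=\frac{\kappa(t,x,v)}{\kappa(t,x,v')}\mu_1(t,x,v,v'),\qquad q_2=\kappa^{1-m}q_1.
\end{equation}
Our goal is to show that, apart from isometries, there are no others.

We briefly review earlier work. For the linear equation with data on the whole boundary, Choulli and Stefanov \cite{CS} recovered the coefficients by separating ballistic and singly scattered particles from the rest. The gauge was identified in \cite{ST}, and Riemannian versions, including recovery of the metric, were obtained in \cite{McD,KLU10}. Time-dependent coefficients were treated in \cite{BB,Rezig}. With angularly averaged data, \cite{BJ} determines the absorption and the spatial factor of a kernel whose angular dependence is known. See \cite{Bal} for a survey. For local data, Chung \cite{Chung1} recovered a scattering coefficient from singly scattered light, when the X-ray transform restricted to lines through the accessible set is invertible; see \cite{Chung2} for non-convex domains. Single scattering, however, only shows $\mu(t,x,v,v')$ when $v'$ comes from the accessible set and $v$ returns to it. The other directions, and points behind an obstacle, enter the data only through multiple scattering.

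Inverse problems for semilinear transport were studied in \cite{LUZ,SZ}. Our starting point is the paper of Lai and Zhou \cite{LZ}. They determine $q(t,x)$ in \eqref{eq:main} from angle-resolved data on the whole boundary and at $t=0$ and $t=T$. They assume that the manifold is known, non-trapping and strictly convex, that $\sigma$ and $\mu$ are known and independent of time, and that an attenuated X-ray transform is injective. In the presence of scattering, their domain is Euclidean, or else a surface with further restrictions on $\mu$.

For wave equations, local data determine a manifold by the boundary control method of Belishev and Kurylev \cite{BK}, which requires essentially time-independent coefficients. Kurylev, Lassas and Uhlmann \cite{KLU18} discovered that a nonlinearity allows time dependence, because interacting waves act as new sources. This principle was applied to lower order terms in \cite{CLOP}, and to the recovery of a spacetime from the Boltzmann equation in \cite{BKLL}. In the latter problem, collisions send particles in new directions. The term $qf^m$ does not do so, since it only couples particles on the same ray.

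\subsection{Main results}
Two media \emph{share} $\Gamma$ if $\Gamma$ is an open subset of both boundaries and the induced metrics on it agree. The vectors over $\Gamma$ are then identified by matching the inward normals. They \emph{share} $U$ if $U$ is an open subset of both manifolds and the metrics agree on it.

\begin{theorem}[Boundary measurements]\label{thm:boundary}
Let $(M_j,g_j,\sigma_j,\mu_j,q_j)$, $j=1,2$, be media which share $\Gamma$. Suppose that their operators $\mathcal A_\Gamma$ agree on all sufficiently small data. Then there is an isometry
$$\Phi:M_1(\Gamma)\to M_2(\Gamma)$$
which preserves the distance to $\Gamma$ and extends to the identity on $\Gamma$. After identification by $\Phi$, the relations \eqref{eq:gauge} hold over $\mathbb D(\Gamma)$, with a smooth positive function $\kappa$ equal to $1$ over $(0,T)\times\Gamma$.
\end{theorem}

\begin{theorem}[Isotropic sources and averaged measurements]\label{thm:interior}
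Let two media share $U$, and suppose that their operators $\mathcal A_U$ agree on all sufficiently small sources. Then the conclusion of Theorem~\ref{thm:boundary} holds with $U$ in place of $\Gamma$.
\end{theorem}

In the usual models the gauge is trivial.

\begin{corollary}\label{cor}
In either theorem, assume also that $q_1,q_2$ are independent of $v$ and that $\sigma_1,\sigma_2$ are even in $v$. Then, after identification by $\Phi$,
$$\sigma_1=\sigma_2,\qquad\mu_1=\mu_2,\qquad q_1=q_2\qquad\hbox{over }\mathbb D(Q).$$
\end{corollary}

Trapped geodesics, conjugate points and non-convex boundaries are all allowed. If the coefficients are independent of time and $T>2\sup_{M_j}\dist(\cdot,Q)$ for $j=1,2$, the entire medium is determined. To our knowledge, the recovery of a general kernel from local data is new even in a known Euclidean ball.

The positivity assumptions in \eqref{eq:medium} are used throughout. Thus our theorems do not contain those of \cite{LZ}, which allow $\mu=0$ and rough $q$ of either sign. We make no claim about the linear equation $q=0$, or about stability.

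The proof has three ingredients. The first is that a thin beam of finite amplitude obeys a nonlinear ordinary differential equation, and different amplitudes decay differently with depth. Varying the amplitude therefore resolves depth, even though the detector sees only diffuse light. Together with causality, this determines the metric and allows us to place detectors along the beam. The second is an analytic continuation in the amplitude. It separates the known part of a beam from its unknown continuation, and allows us to place sources along the beam. The third is that rapidly oscillating sources, averaged by the nonlinear term, produce sources in every direction. This last device follows the idea of the saturation method of Agrachev and Sarychev \cite{AS} in control theory. The three steps reproduce the hypothesis at a new location, so they can be iterated along any broken geodesic.

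Section~\ref{sec:forward} treats the forward problem and constructs the special solutions. Section~\ref{sec:ICP} develops the three ingredients. In Section~\ref{sec:global} we recover the metric and prove the main results.

\section{Preliminaries and forward problem}\label{sec:forward}

\subsection{Notations}
Put $P:=SM_T$ and $D:=\p_t+X$. We embed $\overline M$ in a closed Riemannian manifold $\widetilde M$ with distance $\tilde d$. For $z=(t,x,v)$, let $\gamma^z$ be the geodesic of $\widetilde M$ with initial data $(x,v)$, and set
$$z(s):=(t+s,\gamma^z(s),\dot\gamma^z(s)).$$
A \emph{ray} is a maximal segment of such an orbit inside $P$. We denote the forward and backward exit times from $P$ by $\tau(z)$ and $\tau_-(z)$. The flow preserves the measure $dt\,dx\,dv$, and so induces a flux measure $dz$ on every hypersurface transversal to $D$.

Let $\widehat P:=P\cup\Gamma_+^T$, equipped with $dt\,dx\,dv$ on $P$ and the flux measure on $\Gamma_+^T$. For Theorem~\ref{thm:interior} we take $\Gamma=\emptyset$. The bilinear pairing on $\widehat P$ is written $\la\cdot,\cdot\ra$, and $\|\cdot\|$ is the norm of $L^\infty(\widehat P)$. When a ray ends on $\Gamma_+^T$, the measure $ds$ along it is understood to include a unit mass at that endpoint. Functions are complex-valued, and sources are supported in $P$. We write
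$$RV(z):=\int_0^{\tau_-(z)}V(z(-s))\,ds,\qquad z\in\widehat P.$$

A \emph{port} is an open piece $\Pi$ of a hypersurface transversal to $D$, contained in $P$ or in $\Gamma_-^T$, which no ray meets twice. The \emph{beam} from $z\in\Pi$ is the curve $z(s)$, $0\le s\le\tau(z)$. For $a\in L^\infty(\Pi)$, the function $Ja$ equals $a(z)$ on the beam from $z$ and vanishes off the beams.

\subsection{The forward problem}
Problem \eqref{eq:main} is understood in the integral form
\begin{equation}\label{eq:int}
f=h+R(Kf-\sigma f-qf^m),\qquad h=Jh_-+RF.
\end{equation}
It will be convenient to allow any small $h\in L^\infty(\widehat P)$.

\begin{proposition}\label{prop:forward}
There are $\delta,C>0$ such that, for $\|h\|<\delta$, the first equation in \eqref{eq:int} has a unique bounded solution $f=S(h)$. The map $S$ is holomorphic, $S(0)=0$, and
\begin{equation}\label{eq:lip}
\|S(h)-S(h')\|_{L^k(\widehat P)}\le C\|h-h'\|_{L^k(\widehat P)},\qquad k=1,\infty.
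\end{equation}
\end{proposition}
\begin{proof}
We have $\|RV(t)\|_{L^k(SM)}\le\int_0^t\|V(t')\|_{L^k(SM)}dt'$, and $R$ is bounded from $L^k(P)$ to $L^k(\widehat P)$. On bounded subsets of $L^\infty(SM)$, the map $f\mapsto Kf-\sigma f-qf^m$ is Lipschitz in the $L^k$ norm. For small $\delta$, the Picard iterates therefore stay in the unit ball and converge uniformly in $h$. They are polynomials in $h$, so $S$ is holomorphic. Gronwall's inequality gives uniqueness and \eqref{eq:lip}.
\end{proof}

Set $\omega:=q^{1/(m-1)}$. The function $\omega f$ solves \eqref{eq:main} with data $\omega h_-$ and $\omega F$ and with coefficients
\begin{equation}\label{eq:normal}
\sigma-D\log\omega,\qquad \omega(t,x,v)\,\mu\,\omega(t,x,v')^{-1},\qquad 1.
\end{equation}
\emph{From now on we use these normalized coefficients}, still denoted by $\sigma$ and $\mu$, so that $q=1$. We also put $p:=1/(m-1)$.

\subsection{The adjoint problem}
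Fix a bounded Borel representative of $f=S(h)$, and let $\sigma_f:=\sigma+mf^{m-1}$. Let $G_0$ and $G$ be the solution operators, with zero initial and incoming data, of $D+\sigma_f$ and $D+\sigma_f-K$. Then
$$G=\sum_{k\ge0}(G_0K)^kG_0,\qquad S'(h)RV=GV.$$
The series converges on $L^1$ and on $L^\infty$, as in the preceding proof. For a bounded Borel function $\psi$ on $\widehat P$, define $w:=G^t\psi$ at every point by the transposed series. It satisfies
\begin{equation}\label{eq:adj}
w(z)=\int_0^{\tau(z)}e^{-\int_0^s\sigma_f(z(s'))ds'}\rho(z(s))\,ds,\qquad \rho:=\psi+K^tw,
\end{equation}
where $K^tw:=0$ on $\Gamma_+^T$. A superscript $0$ will refer to the case $h=0$.

Each term of the series is an integral over broken rays of total length at most $T$. This has three consequences.
\begin{enumerate}
\item[(A1)] $\rho$ vanishes over $(t,x)$ unless $\tilde d(x,x')\le t'-t$ for some $(t',x',v')\in\operatorname{supp}\psi$. The operator $G$ has the same finite speed of propagation.
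\item[(A2)] For $h=0$, all terms preserve positivity. If $\psi\ge0$, and $\psi$ has positive integral along the rays issued from $(t,x)$ in an open set of directions, then $\rho^0>0$ on the whole fiber over $(t,x)$.
\item[(A3)] If $\psi\ge0$, then $|\rho|\le C\rho^0$ everywhere.
\end{enumerate}

\subsection{Construction of special solutions}
Let $\Pi$ be a port, $\|h\|<\delta/2$ and $f=S(h)$. For small $a\in L^\infty(\Pi)$, solve
\begin{equation}\label{eq:ode}
y'+\sigma y+(f+y)^m-f^m=0,\qquad y(0)=a(z),
\end{equation}
along the beam from $z\in\Pi$. With $\rho$ as in \eqref{eq:adj}, set
\begin{equation}\label{eq:H}
H(z):=\int_0^{\tau(z)}y(s)\rho(z(s))\,ds.
\end{equation}

\begin{lemma}[Thin beams]\label{lem:beam}
If $E\subset\Pi$ is measurable and has diameter at most $\eps\le1$, then
$$\Big|\la\psi,S(h+J(a1_E))-S(h)\ra-\int_EH\,dz\Big|\le C\eps|E|,$$
uniformly for $\|h\|<\delta/2$ and small $a$.
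\end{lemma}
\begin{proof}
Let $Y$ equal $y$ on the beams from $E$ and zero elsewhere, so that $\|Y\|_{L^1}\le C|E|$. At each time, these beams occupy a subset of $S\widetilde M$ of diameter at most $C\eps$. Hence $\|KY\|_{L^\infty}\le C\eps^{n-1}\le C\eps$. The remainder $u:=S(h+J(a1_E))-f-Y$ satisfies
$$u=R\big(KY+Ku-\sigma u-(f+Y+u)^m+(f+Y)^m\big).$$
Gronwall's inequality gives $\|u\|_{L^\infty}\le C\eps$ and $\|u\|_{L^1}\le C|E|$. Moreover $u=G(KY-e)$, where
$$e:=(f+Y+u)^m-(f+Y)^m-mf^{m-1}u,\qquad |e|\le C|u|(|Y|+|u|).$$
Thus $\|e\|_{L^1}\le C\eps|E|$. Finally, $\la\psi,Y+GKY\ra=\la\rho,Y\ra=\int_EH\,dz$.
\end{proof}

For the second family, let $\theta\in C_0^\infty(M)$ be real with $|d\theta|\le1/2$, and put $\Theta:=t+\theta(x)$. Define
\begin{equation}\label{eq:osc}
e_\lambda:=e^{i\lambda\Theta}+e^{-i(m-1)\lambda\Theta},\qquad
e'_\lambda:=i\lambda\big(e^{i\lambda\Theta}-(m-1)e^{-i(m-1)\lambda\Theta}\big).
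\end{equation}
These functions do not depend on $v$. We have $De_\lambda=e_\lambda'D\Theta$ and $D\Theta=1+d\theta(v)\ge1/2$. The nonoscillating term of $e_\lambda^k$ is zero for $0<k<m$, and equals $m$ for $k=m$.

\begin{lemma}[Oscillating sources]\label{lem:osc}
Let $B\in C_0^\infty(P)$ and $\beta:=B/D\Theta$. Then $R(e'_\lambda B)$ is bounded uniformly in $\lambda$. For $\|h\|<\delta/2$, small $\eps\in\mathbb C$ and bounded $\psi$,
$$\lim_{\lambda\to\infty}\la\psi,S(h+\eps R(e'_\lambda B))\ra=\la\psi,S(h-m\eps^mR(\beta^m))\ra.$$
\end{lemma}
\begin{proof}
Integration by parts gives $R(e'_\lambda B)=\beta e_\lambda-R(e_\lambda D\beta)$, which proves the first claim. Let $f:=S(h-m\eps^mR(\beta^m))$ and $f_\lambda:=f+\eps\beta e_\lambda$. Then $f_\lambda=S(h_\lambda)$, where
$$h_\lambda=h+\eps\beta e_\lambda-\eps R\big(e_\lambda(K\beta-\sigma\beta)\big)+R\big(f_\lambda^m-f^m-m\eps^m\beta^m\big).$$
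Therefore $h_\lambda-h-\eps R(e_\lambda'B)$ is a finite sum of terms $R(e^{ik\lambda\Theta}c_k)$, with $k\ne0$ and $c_k$ bounded and independent of $\lambda$. Since $D\Theta\ge1/2$, the Riemann--Lebesgue lemma along each ray shows that these terms tend to zero pointwise. They are bounded, so they tend to zero in $L^1$. By \eqref{eq:lip}, $S(h+\eps R(e'_\lambda B))-f_\lambda\to0$ in $L^1$. Since $\beta e_\lambda\to0$ weakly, the lemma follows.
\end{proof}

\section{Inverse coefficient problems}\label{sec:ICP}
We now fix two media satisfying the hypothesis of Theorem~\ref{thm:boundary} or Theorem~\ref{thm:interior}. Their objects are distinguished by $j=1,2$; we omit this index on $R$, $J$ and $D$.

\subsection{Compatible inputs and detectors}
An \emph{input} is a pair $h=(h_1,h_2)$ with $h_j\in L^\infty(\widehat P_j)$. A \emph{detector} is a pair $\psi=(\psi_1,\psi_2)$ of bounded Borel functions on $\widehat P_j$ with $\psi_j|_{P_j}\in C_0^\infty(P_j)$. It is \emph{positive} if $\psi_1,\psi_2\ge0$. Put
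$$\Delta_\psi(h):=\la\psi_1,S_1(h_1)\ra-\la\psi_2,S_2(h_2)\ra,\qquad \|h\|:=\max_j\|h_j\|<\delta.$$
A complex vector space $\cB$ of inputs and a complex vector space $\cD$ of detectors are \emph{compatible} if $\Delta_\psi(h)=0$ for all $\psi\in\cD$ and all $h\in\cB$ with $\|h\|<\delta$. By holomorphy, it suffices to verify this near the origin on each complex line of $\cB$.

The measurements supply a compatible pair, since an identity for small real data extends to complex data by holomorphy. For Theorem~\ref{thm:boundary} this pair consists of
\begin{equation}\label{eq:start1}
\big(J(\omega_1h_-),J(\omega_2h_-)\big),\quad h_-\in L^\infty(\Gamma_-^T),\qquad (\chi/\omega_1,\chi/\omega_2)|_{\Gamma_+^T},\quad\chi\in C_0^\infty((0,T)\times\Gamma).
\end{equation}
For Theorem~\ref{thm:interior} it consists of
\begin{equation}\label{eq:start2}
\big(R(\omega_1\chi),R(\omega_2\chi)\big),\qquad(\chi/\omega_1,\chi/\omega_2),\qquad\chi\in C_0^\infty((0,T)\times U).
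\end{equation}
By Zorn's lemma, it is contained in a \emph{maximal} compatible pair $(\cB,\cD)$, which we fix. Maximality gives the following properties.
\begin{enumerate}
\item[(M1)] If $\Delta_\psi(h)=0$ for all small $h\in\cB$, then $\psi\in\cD$.
\item[(M2)] If $k$ is an input and $\Delta_\psi(b_1h+b_2k)$ vanishes near $(b_1,b_2)=0$ for every $h\in\cB$ and $\psi\in\cD$, then $k\in\cB$.
\item[(M3)] $\cB$ contains the $L^1$ limits of its uniformly bounded sequences. This follows from (M2) and \eqref{eq:lip}.
\end{enumerate}
A pair of sources $(V_1,V_2)$ is \emph{admissible} if $(RV_1,RV_2)\in\cB$.

Let $\Pi_1$ and $\Pi_2$ be ports, identified with a single set $\Pi$ by a diffeomorphism preserving time and flux. We call $\Pi$ a \emph{common port} if there are smooth positive functions $\alpha_1,\alpha_2$, bounded above and away from zero, such that
$$\big(J(\alpha_1a),J(\alpha_2a)\big)\in\cB\qquad\hbox{for all }a\in L^\infty(\Pi).$$

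Let $h\in\cB$, let $k$ be any input, and let $\psi\in\cD$. For small $b=(b_1,b_2)\in\mathbb C^2$, consider the backgrounds $f_j=S_j(b_1h_j+b_2k_j)$. Choosing Borel representatives of their Taylor coefficients makes $f_j$ and $\rho_j$ holomorphic in $b$ at every point. For small $a\in\mathbb C$, let $y_j(s;a,b)$ solve \eqref{eq:ode} with $y_j(0)=\alpha_j(z)a$, and let $H_j(z;a,b)$ be given by \eqref{eq:H}. We regard $\rho_j$ as a function of $s$ along the beam. Congruences below are between power series.

\begin{lemma}\label{lem:id}
Let $\Pi$ be a common port and $N\ge1$. Suppose that $\Delta_\psi(h'+b_2k)=O(b_2^N)$ for every $h'\in\cB$ with $\|h'\|<\delta$. Then, for a.e. $z\in\Pi$,
$$H_1(z;a,b)\equiv H_2(z;a,b)\mod b_2^N.$$
In particular, $H_1=H_2$ if $k=0$.
\end{lemma}
\begin{proof}
Apply the hypothesis to $h'=b_1h$ and to $h'=b_1h+a(J(\alpha_11_E),J(\alpha_21_E))$. Let $c(z)$ be a Taylor coefficient of $H_1-H_2$ in $(a,b)$ whose degree in $b_2$ is less than $N$. Lemma~\ref{lem:beam} and Cauchy's estimates give $|\int_Ec\,dz|\le C\eps|E|$ whenever $E$ has diameter at most $\eps$. By subdivision, the integral of $c$ over every measurable set of finite measure is zero.
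\end{proof}

\subsection{Detectors along beams}
At $b=0$, equation \eqref{eq:ode} has the explicit solution
\begin{equation}\label{eq:y0}
y_j^0(s;a)=aA_j(s)\big(1+a^{m-1}Z_j(s)\big)^{-p},
\end{equation}
where
$$A_j(s):=\alpha_j(z)e^{-\int_0^s\sigma_j},\qquad Z_j(s):=(m-1)\int_0^sA_j^{m-1}.$$
The function $Z_j$ is continuous and strictly increasing. For a positive detector $\psi$, let $s_j(z,\psi)$ be the last point of the support of the measure $\rho_j^0\,ds$ on the beam.

\begin{lemma}\label{lem:depth}
Let $\Pi$ be a common port and let $\psi\in\cD$ be positive. For a.e. $z\in\Pi$, the push-forwards of the measures $A_j\rho_j^0\,ds$ by $Z_j$ coincide for $j=1,2$. If they are nonzero, then
$$Z_1(s_1(z,\psi))=Z_2(s_2(z,\psi)).$$
\end{lemma}
\begin{proof}
Expand $H_1(z;a,0)=H_2(z;a,0)$ in powers of $a$, using \eqref{eq:y0}. This shows that the two compactly supported measures have the same moments.
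\end{proof}

Suppose that $\tau_1(z),\tau_2(z)\ge\ell>0$ for all $z\in\Pi$. The open sets $\{z(s):z\in\Pi,\ 0<s<\ell\}\subset P_j$ are then identified through the coordinates $(z,s)$. We call the resulting set $\cT$ a \emph{tube}. The identification preserves $D$ and the measure.

\begin{proposition}\label{prop:detect}
Let $\cT$ be a tube over a common port. Suppose there is a countable family of positive detectors in $\cD$ with the following property: for every $z\in\Pi$ and $s\in(0,\ell)$, both $s_1(z,\psi)$ and $s_2(z,\psi)$ tend to $s$ along some sequence of $\psi$ in the family. Then $\alpha_1=\alpha_2$, and
\begin{equation}\label{eq:agree}
\sigma_1=\sigma_2,\qquad S_1(h_1)=S_2(h_2)\qquad\hbox{on }\cT,\quad\hbox{for all }h\in\cB,\ \|h\|<\delta.
\end{equation}
In particular, $(\psi,\psi)\in\cD$ for all $\psi\in C_0^\infty(\cT)$.
\end{proposition}
\begin{proof}
Lemma~\ref{lem:depth} and continuity give $Z_1=Z_2=:Z$ on $[0,\ell]$ for all $z$. Hence $A_1=A_2=:A$, so that $\alpha_1=\alpha_2$ and $\sigma_1=\sigma_2$ on $\cT$. We write $y^0$ for the common function \eqref{eq:y0}.

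Fix $h\in\cB$, take $k=0$, and write $b=b_1$. Fix $z$ for which Lemmas~\ref{lem:id} and~\ref{lem:depth} hold for the whole family. For any member with $s_1,s_2\in(0,\ell)$, we have $s_1=s_2=:s^*$ and $\rho_1^0=\rho_2^0=:\rho^0$ a.e. The numbers $s^*$ obtained in this way are dense in $(0,\ell)$. By (A3) and Cauchy's estimates, each Taylor coefficient of $\rho_j$ is bounded by a multiple of $\rho^0$, and so is supported in $[0,s^*]$.

Suppose that on the segment $0<s<\ell$ we have $f_1-f_2=b^N\dot f+O(b^{N+1})$, with $N\ge1$ and $\dot f\neq0$ in $L^\infty(0,\ell)$. Then $y_1-y_2=b^N\dot y+O(b^{N+1})$, where
$$\dot y'+\sigma\dot y+m(y^0)^{m-1}(\dot y+\dot f)=0,\qquad\dot y(0)=0.$$
With $\zeta:=a^{m-1}$, the homogeneous equation is solved by $\p_ay^0=A(1+\zeta Z)^{-1-p}$. Therefore
\begin{equation}\label{eq:ydot}
\dot y(s)=-m\zeta A(s)\big(1+\zeta Z(s)\big)^{-1-p}\int_0^s\dot f(s')A(s')^{m-2}\big(1+\zeta Z(s')\big)^{p}\,ds'.
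\end{equation}
The identity $H_1=H_2$ reads $\int(y_1-y_2)\rho_1\,ds+\int y_2(\rho_1-\rho_2)\,ds=0$. A leading coefficient $c$ of $\rho_1-\rho_2$ of order less than $N$ would satisfy $\int y^0c\,ds=0$ for all small $a$. Then $\int Z^kAc\,ds=0$ for all $k$, and $c=0$. Thus $\rho_1-\rho_2=b^N\dot\rho+O(b^{N+1})$, and
\begin{equation}\label{eq:orderN}
\int\dot y\rho^0\,ds=-\int y^0\dot\rho\,ds,\qquad|\dot\rho|\le C\rho^0.
\end{equation}

We compare Taylor coefficients of high order in $a$. Write
$$(1-\xi)^{-1-p}=\sum_{k\ge0}u_k\xi^k,\qquad(1-\xi)^p=\sum_{i\ge0}v_i\xi^i.$$
The sequence $u_k$ increases to infinity, $u_{k-1}/u_k\to1$, and $\sum|v_i|<\infty$. By \eqref{eq:ydot}, the coefficient of $\zeta^{k+1}$ in $\dot y$ is $(-1)^{k+1}mu_kAZ^kQ_k$, where
$$Q_k(s):=\int_0^s\dot f(s')A(s')^{m-2}\sum_{i=0}^kv_i\frac{u_{k-i}}{u_k}\Big(\frac{Z(s')}{Z(s)}\Big)^ids'.$$
The functions $Q_k$ converge uniformly to the continuous function
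$$Q_\infty(s):=Z(s)^{-p}\int_0^s\dot f(s')A(s')^{m-2}\big(Z(s)-Z(s')\big)^p\,ds'.$$
The coefficient of $a^{(m-1)(k+1)}$ in $y^0$ is zero if $m\ge3$, and is $(-1)^kAZ^k$ if $m=2$. So \eqref{eq:orderN} yields
$$u_k\Big|\int Q_kZ^kA\rho^0\,ds\Big|\le C\int Z^kA\rho^0\,ds.$$
After normalization, the positive measures $Z^kA\rho^0\,ds$ converge to the unit mass at $s^*$. Hence $Q_\infty(s^*)=0$, and by density $Q_\infty\equiv0$.

In the variable $Z$, this says that a fractional integral of order $1+p$ of a positive multiple of $\dot f$ vanishes. Integrating to order $1-p$ and differentiating twice gives $\dot f=0$, a contradiction. Thus $f_1=f_2$ on $\cT$ for small $b$. Holomorphy gives \eqref{eq:agree}, and (M1) gives the last assertion.
\end{proof}

\subsection{Sources along beams}
A beam does not stop at the end of the tube, and beyond that point the two media may differ. The next proof separates the two parts of the beam by the location of their singularities in the complex amplitude.

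\begin{proposition}\label{prop:source}
Under the hypotheses of Proposition~\ref{prop:detect}, the pair $(V,V)$ is admissible for every bounded $V$ with compact support in $\cT$.
\end{proposition}
\begin{proof}
Since $\alpha_1=\alpha_2$, we may take both to be $1$. Let $k:=(RV,RV)$. We prove by induction on $N$ that
\begin{equation}\label{eq:PN}
\Delta_\psi(h+b_2k)=O(b_2^N)\qquad\hbox{for all }\psi\in\cD\hbox{ and }h\in\cB,\ \|h\|<\delta.
\end{equation}
The proposition then follows from (M2). The case $N=1$ is compatibility.

Assume \eqref{eq:PN}, fix $h$ and $\psi$, and use the backgrounds $f_j=S_j(b_1h_j+b_2k_j)$. All congruences are modulo $b_2^N$. As $\cD$ contains the detectors supported in $\cT$, we have $f_1\equiv f_2$ on $\cT$. For a.e. $z$ it follows that $y_1\equiv y_2$ on $[0,\ell]$, while $H_1\equiv H_2$ by Lemma~\ref{lem:id}. Fix such a $z$.

We parametrize the solutions of \eqref{eq:ode} by the number $Y$ given by $y_j(\ell)=A(\ell)Y$. The changes of variable $a=a_j(Y,b)$ are congruent, so both congruences persist. Hence
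\begin{equation}\label{eq:split}
\int_0^\ell y_1(s;Y,b)(\rho_1-\rho_2)\,ds\equiv L_2(Y,b)-L_1(Y,b),\qquad L_j:=\int_{[\ell,\tau_j(z)]}y_j\rho_j\,ds.
\end{equation}
For $b=0$ and $Y\ge0$, the solution of $y'=-\sigma_jy-y^m$ exists for all $s\in[\ell,\tau_j(z)]$. By holomorphic dependence on data and parameters, $L_j$ is holomorphic near $[0,\infty)\times\{0\}$.

Suppose that $\rho_1\not\equiv\rho_2$ on $(0,\ell)$. Among the monomials in $b$ of degree less than $N$ in $b_2$, choose one of least total degree whose coefficient $c(s)$ in $\rho_1-\rho_2$ is nonzero. At $b=0$ we have
$$y_1=YA(s)\big(1-Y^{m-1}\xi(s)\big)^{-p},\qquad \xi(s):=Z(\ell)-Z(s).$$
Thus the coefficient of the chosen monomial on the left of \eqref{eq:split} is $Y\Lambda(Y^{m-1})$, where
$$\Lambda(\zeta):=\int_0^\ell\big(1-\zeta\xi(s)\big)^{-p}A(s)c(s)\,ds.$$
This function is holomorphic off the half-line $[1/Z(\ell),\infty)$. By \eqref{eq:split}, its restriction to $(0,1/Z(\ell))$ extends holomorphically to a neighborhood of $(0,\infty)$. We may take this neighborhood to be a union of discs with real centers. By the identity theorem, the extension agrees with $\Lambda$ both above and below the real axis. So $\Lambda$ is entire.

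For $i\ge1$, the $i$th Taylor coefficient of $(1-\zeta)^{-p}$ is at least $p/i$. It follows that
$$\Big|\int_0^\ell\xi^iAc\,ds\Big|^{1/i}\to0\qquad\hbox{as }i\to\infty.$$
The Cauchy transform of the push-forward of $Ac\,ds$ by $\xi$ therefore extends holomorphically to $\mathbb C\setminus\{0\}$. By the Stieltjes inversion formula, this measure is supported at $0$. As $\xi$ is strictly decreasing, $c=0$ a.e., a contradiction. We conclude that $\rho_1\equiv\rho_2$ on $(0,\ell)$.

By \eqref{eq:adj}, along the beam we have
$$-w_j'+(\sigma_j+mf_j^{m-1})w_j=\rho_j,\qquad w_j(0)=\p_aH_j(z;0,b).$$
The coefficients, right-hand sides and initial values are congruent on $(0,\ell)$. Hence $w_1\equiv w_2$ on $\cT$, and
$$\p_{b_2}\Delta_\psi(b_1h+b_2k)=\int_{\cT}V(w_1-w_2)\equiv0.$$
Together with compatibility and holomorphy in $b_1$, this gives \eqref{eq:PN} for $N+1$.
\end{proof}

A source in $\cT$ can now be used to generate scattered light alone.

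\begin{lemma}\label{lem:K}
Assume the hypotheses of Proposition~\ref{prop:detect}. Let $\varphi\in C_0^\infty(\cT)$, $h\in\cB$ and $\psi\in\cD$, with $\|h\|<\delta/2$ and $\|RK_j\varphi\|<\delta/2$. Then
$$\Delta_\psi\big(h+(RK_1\varphi,RK_2\varphi)\big)=\la\psi_2,\varphi\ra-\la\psi_1,\varphi\ra.$$
\end{lemma}
\begin{proof}
By holomorphy along the line through $\varphi$, we may assume that $\varphi$ is small in $C^1$. Put
$$f_1:=S_1(h_1+RK_1\varphi),\qquad V:=D\varphi+\sigma_1\varphi+(f_1+\varphi)^m-f_1^m.$$
Since $\varphi=RD\varphi$, substitution in \eqref{eq:int} shows that $f_1+\varphi=S_1(h_1+RV)$. The source $V$ is bounded and compactly supported in $\cT$, so $h+(RV,RV)\in\cB$. Set $f_2:=S_2(h_2+RV)-\varphi$. By \eqref{eq:agree}, $f_2=f_1$ and $\sigma_2=\sigma_1$ on $\cT$. Reversing the substitution in the second medium gives $f_2=S_2(h_2+RK_2\varphi)$. Compatibility says that $\la\psi_1,f_1+\varphi\ra=\la\psi_2,f_2+\varphi\ra$, which is the assertion.
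\end{proof}

\subsection{Passage to all directions}
Let $I\subset(0,T)$ be an open interval, let $O\subset M_1$ be open, and let $\Phi$ be an isometry of $O$ onto an open subset of $M_2$. We use $d\Phi$ to identify functions over $I\times O$ with functions over $I\times\Phi(O)$.

\begin{definition}
The triple $(I,O,\Phi)$ is a \emph{known chart} if
\begin{enumerate}
\item $\sigma_1=\sigma_2$ and $\mu_1=\mu_2$ over $I\times O$;
\item $(V,V)$ is admissible for every continuous $V$ with compact support in $I\times SO$;
\item $(\psi,\psi)\in\cD$ for every $\psi\in C_0^\infty(I\times SO)$.
\end{enumerate}
\end{definition}

If (2) holds, every sufficiently small port in $I\times SO$ is a common port with $\alpha_1=\alpha_2=1$. Indeed, $Ja$ is a bounded $L^1$ limit of functions $RV$ with $V$ continuous and concentrated near the port, so (M3) applies.

\begin{proposition}\label{prop:fiber}
Let $(I,O,\Phi)$ be as above and $W:=I\times O$. Assume the following.
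\begin{enumerate}
\item[(a)] For every point of $W$ and every neighborhood of it, $\cD$ contains a positive detector supported over that neighborhood, neither component of which vanishes identically on the fiber over the point.
\item[(b)] There are smooth positive functions $B_1,B_2$ on $I\times SO$ such that
$$\lim_{\lambda\to\infty}\Delta_\psi\Big(h+\eps\big(R(e_\lambda'\chi B_1),R(e'_\lambda\chi B_2)\big)\Big)=0$$
for all $\chi\in C_0^\infty(W)$, all $\theta\in C_0^\infty(O)$ as in \eqref{eq:osc}, all $\psi\in\cD$, and all small $h\in\cB$ and $\eps\in\mathbb C$.
\end{enumerate}
Then $B_1=B_2$, and $(I,O,\Phi)$ is a known chart.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:osc} and (M2), the pair
$$\chi^m\big(1+d\theta(v)\big)^{-m}(B_1^m,B_2^m)$$
is admissible. By polarization, $\chi^m$ may be replaced by any $\chi\in C_0^\infty(W)$. Replace $\theta$ by $\varsigma\theta$ and differentiate at $\varsigma=0$, using (M3). After another polarization, we find that
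$$\chi\,d\theta_1(v)\cdots d\theta_k(v)\,(B_1^m,B_2^m)$$
is admissible for all $k\ge0$ and $\theta_i\in C_0^\infty(O)$. The prefactors span an algebra which separates the points of $I\times SO$, vanishes nowhere, and is closed under conjugation. The Stone--Weierstrass theorem and (M3) now show that
\begin{equation}\label{eq:eta}
(V,\eta V)\hbox{ is admissible},\qquad\eta:=(B_2/B_1)^m,
\end{equation}
for every continuous $V$ with compact support in $I\times SO$.

We claim that $\eta=1$. For smooth $V$, apply Lemma~\ref{lem:osc} with $\theta=0$ to the admissible pairs $(e'_\lambda V,e'_\lambda\eta V)$. This shows that $(V^m,\eta^mV^m)$ is admissible. By \eqref{eq:eta}, so is $(0,(\eta^m-\eta)V^m)$. If $\eta\ne1$ somewhere, we obtain an admissible pair $(0,V')$ with $V'$ continuous, nonnegative and nonzero. Linearizing at zero gives $\la\psi_2,G_2^0V'\ra=0$ for all $\psi\in\cD$. On the other hand, the single scattering term $G_0KG_0V'$ of the second medium is positive in all directions over an open subset of $W$. This contradicts (a). Hence $\eta=1$, which proves $B_1=B_2$ and condition (2).

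Every point of $I\times SO$ lies in a short tube $\cT\subset I\times SO$ over a common port. Consider a detector as in (a), concentrated over the base point of $z(s)$. By (A2), both $\rho_j^0$ are positive on the beam near $s$. By (A1), they vanish at all times later than the support of the detector. So $s_1$ and $s_2$ tend to $s$ as the support shrinks. Since $W$ is second countable, a countable family of these detectors suffices. Proposition~\ref{prop:detect} gives \eqref{eq:agree} on all of $I\times SO$, and hence condition (3).

Finally, let $\varphi\in C_0^\infty(I\times SO)$ and $V:=(D+\sigma_1-K_1)\varphi$, so that $G_1^0V=\varphi$. The pair $(V,V)$ is admissible, and linearizing \eqref{eq:agree} gives $G_2^0V=\varphi$ over $W$. Thus $(D+\sigma_2-K_2)\varphi=V$ there. Therefore $K_1\varphi=K_2\varphi$ for all $\varphi$, that is, $\mu_1=\mu_2$.
\end{proof}

\section{Recovery of the manifold and proof of main results}\label{sec:global}

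\subsection{One step along a geodesic}
Fix $r>0$ smaller than the injectivity radii of $\widetilde M_1$ and $\widetilde M_2$. A \emph{window} consists of a time interval $I$ and a hypersurface $\Gamma'$ with a unit normal $\nu$, of one of two kinds:
\begin{itemize}
\item $I=(0,T)$, $\Gamma'=\Gamma$ and $\nu$ is the inward normal, in the setting of Theorem~\ref{thm:boundary};
\item $(I,O,\Phi)$ is a known chart and $\Gamma'$ is a hypersurface in $O$, identified with $\Phi(\Gamma')$.
\end{itemize}
In both cases, small pieces of $\{(t,x,v):t\in I,\ x\in\Gamma',\ \la v,\nu\ra>0\}$ are common ports. Moreover, $\cD$ contains a positive detector for every smooth compactly supported $\chi(t,x)\ge0$ on $I\times\Gamma$ or $I\times O$, respectively. It is given by \eqref{eq:start1} in the first case, and is $(\chi,\chi)$ in the second.

\begin{proposition}\label{prop:step}
Consider a window with $I=(t_-,t_+)$. Let $x_0\in\Gamma'$, and let $c_j$ be the geodesic of $\widetilde M_j$ with initial data $(x_0,\nu)$. Suppose that $0<2d<r$ and $c_1((0,d])\subset M_1$, and let $I'$ be a nonempty compact subinterval of $(t_-+d,t_+-d)$. Then $c_2((0,d])\subset M_2$, and there is a known chart $(I'',O',\Phi')$ with
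$$I'\subset I'',\qquad c_1(d)\in O',\qquad\Phi'(c_1(d))=c_2(d).$$
\end{proposition}
\begin{proof}
Fix $t_*\in I'$ and put $z_*:=(t_*-d,x_0,\nu)$. Choose $\ell$ slightly larger than $d$, with $2\ell<r$. Choose a common port $\Pi$ around $z_*$ such that every $z=(t_z,x_z,v_z)\in\Pi$ satisfies
$$\tau_1(z)>\ell,\qquad t_-<t_z,\qquad t_z+2\ell<t_+.$$

\emph{Step 1: the beams agree.} For $x\in\Gamma'$ define the arrival time
$$T_j(s,x):=t_z+s+\tilde d_j(\gamma_j^z(s),x),$$
which is nondecreasing in $s$. We use the countable family of detectors given by products $\chi=\chi_1(t)\chi_2(x)$ of nonnegative functions. Here $\{\chi_1>0\}=(t_1,t_2)$ runs through the rational intervals compactly contained in $I$, and $\{\chi_2>0\}$ runs through a countable base of small balls in $\Gamma$ or $O$.

Keep $t_1<t_z$, let $t_2\to t$, and let the ball shrink to $x$. By (A1),
\begin{equation}\label{eq:upper}
\limsup s_j(z,\psi)\le\sup\{s\le\tau_j(z):T_j(s,x)\le t\}.
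\end{equation}
Conversely, suppose that $s<\tau_j(z)$ and $T_j(s,x)<t$. Suppose also that the minimizing geodesic from $\gamma_j^z(s)$ to $x$ stays in $M_j$ before reaching $x$, and arrives transversally to $\Gamma'$. Then $\rho_j^0>0$ near $s$ by (A2), so $\liminf s_j(z,\psi)\ge s$.

First take $x=x_z$ and $t=t_z+2s$, with $0<s<\ell$. The minimizing geodesics are then the reversed beams, and $T_j(s',x_z)=t_z+2s'$ for $s'<r$. Hence $s_1\to s$ and $s_2\to\min(s,\tau_2(z))$. By Lemma~\ref{lem:depth}, for a.e. $z$,
$$Z_1(s)=Z_2(\min(s,\tau_2(z))),\qquad0<s<\ell.$$
As $Z_1$ is strictly increasing, $\tau_2(z)\ge\ell$ for a.e. $z$.

This inequality holds in fact for every $z\in\Pi$. Indeed, suppose that $\gamma_2^z(s)\in\p M_2$ for some $s\in(0,\ell)$. The exponential map is open at $sv_z$, so the geodesics from an open subset of $\Pi$ would leave $\overline M_2$ before time $\ell$, which is impossible. In particular $c_2((0,d])\subset M_2$. We thus have a tube $\cT$ of length $\ell$ satisfying the hypotheses of Proposition~\ref{prop:detect}, and $Z_1=Z_2$ on $[0,\ell]$.

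\emph{Step 2: the metrics agree.} Now take $(z,t,x)$ near $(z_*,t_*+d,x_0)$, with $x\in\Gamma'$. The equation $T_j(s,x)=t$ has a unique solution $s$, which is close to $d$, because $\p_sT_j$ is close to $2$ there. The relevant minimizing geodesics are close to the reversed segments $c_j|_{[0,d]}$. So they are unobstructed and transversal in both manifolds, and $s_j(z,\psi)$ tends to this solution. By Lemma~\ref{lem:depth} and $Z_1=Z_2$, the two solutions coincide for a.e. $z$. By continuity,
\begin{equation}\label{eq:dist}
\tilde d_1(\gamma_1^z(s),x)=\tilde d_2(\gamma_2^z(s),x)\qquad\hbox{for }(z,s,x)\hbox{ near }(z_*,d,x_0).
\end{equation}

Near $x_*:=c_1(d)$, define the diffeomorphism $\Phi':=\exp^{g_2}_{x_0}\circ(\exp^{g_1}_{x_0})^{-1}$. Taking $x_z=x_0$ in \eqref{eq:dist} gives
$$\tilde d_1(x',x)=\tilde d_2(\Phi'(x'),x)$$
for $x'$ near $x_*$ and $x\in\Gamma'$ near $x_0$. Differentiate in $x$ along $\Gamma'$. The initial directions of the geodesics from $x$ to $x'$ and from $x$ to $\Phi'(x')$ have the same tangential part. Both are unit vectors with positive normal component, so they are equal. Consequently
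$$\Phi'(\gamma_1^z(s))=\gamma_2^z(s)\qquad\hbox{for all }(z,s)\hbox{ near }(z_*,d).$$
Differentiating in $s$ shows that $d\Phi'$ maps $\dot\gamma_1^z(s)$ to $\dot\gamma_2^z(s)$. These vectors fill an open subset of $SM_1$. At each point near $x_*$, the quadratic forms $g_1$ and $\Phi'^*g_2$ therefore agree on an open cone, and hence everywhere. So $\Phi'$ is an isometry near $x_*$, and it induces the identification of the tube near $z_*(d)$.

\emph{Step 3: the chart is known.} Choose $\varphi\in C_0^\infty(\cT)$ with $\varphi\ge0$ and $\varphi(z_*(d))>0$, supported where the two identifications agree. Let $W$ be a small product neighborhood of $(t_*,x_*)$ such that $\varphi$ is nonzero on every fiber over $W$. We verify the hypotheses of Proposition~\ref{prop:fiber}.

The detectors $(\chi\varphi,\chi\varphi)$ with $\chi\ge0$ give (a). For (b), take $B_j:=K_j\varphi$, which is positive over $W$. Since $e_\lambda'\chi$ does not depend on $v$, we have $e'_\lambda\chi B_j=K_j(e'_\lambda\chi\varphi)$. By Lemma~\ref{lem:K}, the expression in (b) equals
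$$\eps\la\psi_2-\psi_1,e'_\lambda\chi\varphi\ra.$$
This tends to zero, by two integrations by parts in $t$, since $\psi_j$ is smooth on $P_j$. Hence $\Phi'$ gives a known chart over $W$.

The germ of $\Phi'$ at $x_*$ does not depend on $t_*$. Covering $I'$ by finitely many such charts and using a partition of unity in $t$ completes the proof.
\end{proof}

\subsection{Proof of main results}

\begin{proof}[Proof of Theorem~\ref{thm:boundary} and Theorem~\ref{thm:interior}]
For Theorem~\ref{thm:boundary} let $Q=\Gamma$, and start from the boundary window. For Theorem~\ref{thm:interior} let $Q=U$. In that case \eqref{eq:start2} gives both hypotheses of Proposition~\ref{prop:fiber}, with $B_j=\omega_j$. Hence $((0,T),U,\mathrm{id})$ is a known chart, and $\omega_1=\omega_2$ over $(0,T)\times U$.

Let $x\in M_1$ and $\dist(x,Q)<L<T/2$. There is a broken geodesic of length less than $L$ from $Q$ to $x$, which lies in $M_1$ except possibly for its initial point. If $Q=\Gamma$, we may arrange that it starts along the inward normal. To obtain it, push a nearly minimizing curve off $\p M_1$ in a collar, and approximate by geodesic segments. We take these segments shorter than $r/2$.

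Apply Proposition~\ref{prop:step} to the segments in turn. At each vertex, the next window is a hypersurface normal to the next segment, inside the chart just obtained. Each step shortens the time interval at both ends by the length of the segment, plus an arbitrarily small amount. We obtain a known chart $(I,O,\Phi)$ with
\begin{equation}\label{eq:cover}
[L,T-L]\subset I,\qquad x\in O,\qquad\dist(\Phi(x),Q)<L.
\end{equation}
The last inequality holds because the segments $c_2$ form a broken geodesic of the same length in $M_2$.

Next, let $(I,O,\Phi)$ and $(I',O',\Phi')$ be known charts with $T/2\in I\cap I'$. We claim that, for $x\in O$ and $x'\in O'$,
\begin{equation}\label{eq:glue}
x=x'\quad\hbox{if and only if}\quad\Phi(x)=\Phi'(x').
\end{equation}
Suppose that $x=x'$ but $\Phi(x)\ne\Phi'(x)$. Take a smooth nonzero $V\ge0$ supported over a very small neighborhood of $(T/2,x)$. Use it as a source in the first chart and as a detector in the second. Linearizing at zero gives
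$$\la V,G_1^0V\ra=\la\Phi'_*V,G_2^0\Phi_*V\ra.$$
The left side is positive, while the right side is zero by finite speed of propagation. This proves one implication. The other follows by exchanging the two media, in which all our definitions are symmetric.

By \eqref{eq:glue}, these charts fit together into one injective local isometry $\Phi$. By \eqref{eq:cover}, it is defined on $M_1(Q)$ and does not increase the distance to $Q$ there. By symmetry, its inverse has the same properties on $M_2(Q)$. Thus $\Phi:M_1(Q)\to M_2(Q)$ is an isometry preserving the distance to $Q$. It is the identity on $U$, or in boundary normal coordinates near $\Gamma$, respectively.

By \eqref{eq:cover} again, known charts cover $\mathbb D(Q)$. So the normalized coefficients \eqref{eq:normal} of the two media agree there. This is exactly \eqref{eq:gauge} for the original coefficients, with $\kappa=\omega_1/\omega_2$.

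For $Q=U$ we have already seen that $\kappa=1$ over $Q$. Let $Q=\Gamma$. For the inputs in \eqref{eq:start1}, the normalized solutions agree over $\mathbb D(\Gamma)$. Their traces along rays on $\Gamma_-^T$ are $\omega_jh_-$, so $\omega_1=\omega_2$ on $\Gamma_-^T$. For the detectors in \eqref{eq:start1}, the adjoint solutions $w_j^0$ agree over $\mathbb D(\Gamma)$, because all sources in known charts are admissible. By \eqref{eq:adj}, their traces on $\Gamma_+^T$ are $\chi/\omega_j$, so $\omega_1=\omega_2$ on $\Gamma_+^T$. By continuity, $\kappa=1$ over $(0,T)\times\Gamma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The function $\kappa=(q_1/q_2)^{1/(m-1)}$ does not depend on $v$. Therefore, for the original coefficients,
$$\sigma_1-\sigma_2=\p_t\log\kappa+d_x\log\kappa(v).$$
The left side is even in $v$, so $d_x\kappa=0$ on $\mathbb D(Q)$. Every point of $\mathbb D(Q)$ can be joined to $Q$ within its time slice of $\mathbb D(Q)$. Hence $\kappa=1$.
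\end{proof}

\begin{remark}
The last proof uses only that $\sigma_1-\sigma_2$ is even in $v$. In particular, it applies when the manifold and $\sigma$ are known, as in \cite{LZ}. For media satisfying \eqref{eq:medium}, the coefficient $q(t,x)$ is thus determined in $\mathbb D(\Gamma)$ in every dimension, without initial or final data and without any assumption on an X-ray transform.
\end{remark}

\end{document}
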